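# Floating-point PCG reaches its attainable accuracy at the Chebyshev rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bake, Carson and Ma bounded the backward and forward errors of the mixed precision preconditioned conjugate gradient method (PCG). Both their bounds and their hypothesis involve an iteration number for which they have no estimate. We prove stronger bounds under a hypothesis on the data alone, and show that they are reached at the Chebyshev rate. Without preconditioning, in their error model, CG is backward stable after $O(\sqrt\kappa\log(1/u))$ steps whenever $nu\kappa\log(1/u)$ is small. Here $u$ is the unit roundoff and $\kappa$ the condition number. Up to a constant, this condition is necessary in the model to guarantee that the updated residual is reduced by the factor $u$. The proofs use a family of quantities that each exact CG step conserves, even when orthogonality has been lost.

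## 1. Setting and results

### 1.1 Algorithm and error model

Let $A,M\in\mathbb R^{n\times n}$ be symmetric positive definite, and let $Ax=b$. Write $\|\cdot\|$ for the 2-norm and $\|y\|_H^2=y^THy$. We study Hestenes–Stiefel PCG [9] as in [2, Algorithm 2]. All iterates denote computed quantities. Starting from $r_0=\mathrm{fl}(b-Ax_0)\neq0$, step $j\ge 0$ is

$$
\begin{aligned}
&q_j\approx M^{-1}r_j,\qquad \gamma_j=\mathrm{fl}(r_j^Tq_j),\qquad p_j=\mathrm{fl}\big(q_j+(\gamma_j/\gamma_{j-1})p_{j-1}\big)\quad(p_0=q_0),\\
&v_j=\mathrm{fl}(Ap_j),\qquad \alpha_j=\mathrm{fl}\big(\gamma_j/\mathrm{fl}(p_j^Tv_j)\big),\\
&x_{j+1}=\mathrm{fl}(x_j+\alpha_jp_j),\qquad r_{j+1}=\mathrm{fl}(r_j-\alpha_jv_j).
\end{aligned}\tag{1}
$$

Scalar operations have relative error at most $u$, with no underflow or overflow. For some $\varepsilon$ with $0<u\le\varepsilon\le1/2$ and some $\eta\ge0$, we assume

$$
|\mathrm{fl}(y^Ty')-y^Ty'|\le\varepsilon\|y\|\|y'\|,\quad
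\|\mathrm{fl}(Ay)-Ay\|\le\varepsilon\|A\|\|y\|,\quad
\|q_j-M^{-1}r_j\|_M\le\eta\|r_j\|_{M^{-1}}. \tag{2}
$$

This includes the model of [2], where $\varepsilon=O(nu)$; see Section 8.

Let $\lambda$ and $\Lambda$ be the smallest and largest eigenvalues of $M^{-1}A$. Let $\kappa_A$ and $\kappa_M$ be the condition numbers of $A$ and $M$, and put

$$\kappa=\Lambda/\lambda,\qquad \kappa_*=\|A\|\|M^{-1}\|/\lambda .$$

From $\lambda M\preceq A\preceq\Lambda M$ and $\Lambda\le\|A\|\|M^{-1}\|$ we get

$$\max(\kappa,\kappa_A,\kappa_M)\le\kappa_*\le\kappa\min(\kappa_A,\kappa_M).\tag{3}$$

In particular, $\kappa_*=\kappa_A$ both for $M=I$ and for $M=A$.

Throughout, $C$ and the constants in $\lesssim$ and $O(\cdot)$ are absolute. The letter $c$ denotes a sufficiently small absolute constant. Decreasing $c$ never increases the other constants.

### 1.2 Previous results

Greenbaum [8] proved that $\|b-Ax_k-r_k\|\lesssim (k+1)\varepsilon\|A\|X$, where $X$ is the largest of $\|x\|$ and the norms of the iterates. This bounds the attainable accuracy provided $r_k$ becomes small.

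Bake, Carson and Ma [2, Theorem 2] removed that proviso as follows. They show that the quadratic objective stagnates at some index $k^\star$. If

$$k^\star(\varepsilon\kappa_A+\epsilon_{\rm pre})+(k^\star)^2u\sqrt{\kappa\kappa_M}\le c,\tag{4}$$

where $\epsilon_{\rm pre}$ is their measure of the preconditioner error, then some $i\le k^\star$ satisfies

$$\|b-Ax_i\|\lesssim (k^\star)^2\varepsilon\sqrt{\kappa_M}\,\|A\|X,\qquad
\|x-x_i\|_A\lesssim (k^\star)^2\varepsilon\sqrt{\kappa_M\kappa_A}\,\|A\|^{1/2}X.\tag{5}$$

Their theorem bounds neither $k^\star$ nor $X$.

Convergence rates in floating point come from Greenbaum's backward analysis [7], which builds on Paige [13]. Chen [5] recently simplified this analysis for the Lanczos algorithm. In the form stated in [12, Theorem 2], it gives the Chebyshev rate for unpreconditioned CG when $u$ is below a negative power of $nk\kappa$.

Problem 2.15 of [1] asks when recursively updated residuals become small. For steepest descent, see Bollen [3] and Sinha [15]; the latter proves geometric decrease when $\varepsilon\kappa^2$ is small. For CG, [15] gives bounds conditional on perturbation and transfer hypotheses, and a precision sufficient for termination in $n$ steps.

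Epperly, Greenbaum and Nakatsukasa [6] observed that PCG need not be backward stable and that iterative refinement repairs this. They left the analysis for PCG open.

### 1.3 New results

Define

$$\delta=\eta+\varepsilon\sqrt{\kappa_M}+u\sqrt{\kappa_*}+\varepsilon\kappa_*/\kappa,\qquad
\Delta(k,\ell)=k\delta+\varepsilon\min(k\kappa_A,\ \ell\kappa_*).$$

**Theorem 1 (rate).** Let $k\ge1$ and $1\le\ell\le\infty$, and suppose $\Delta=\Delta(k,\ell)\le c$. In the steps $j<k$, all divisors in (1) are positive for as long as

$$\|r_j\|_{A^{-1}}>\mathrm e^{-\ell}\|r_0\|_{A^{-1}}.\tag{6}$$

If (6) holds for all $j<k$, then, with $\kappa'=(1+C\sqrt\Delta)\kappa$,

$$\|r_j\|_{M^{-1}}\le2\sqrt{\kappa'}\left(\frac{\sqrt{\kappa'}-1}{\sqrt{\kappa'}+1}\right)^{j}\|r_0\|_{M^{-1}}\qquad(j<k).$$

**Theorem 2 (accuracy).** Let $0<t<1$, $\ell=\log(\mathrm e\kappa_*/t)$ and $K=\lceil\sqrt\kappa\,\ell\rceil$. Stop (1) at the first $N$ with $\|r_N\|\le t\|r_0\|$. Put

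$$X=\max(\|x\|,\|x_0\|,\dots,\|x_N\|),\qquad Z=\|x\|+\|M^{-1}\|^{1/2}\|x-x_0\|_M .$$

**(a)** If $\Delta(K+1,\ell)\le c$, then $N\le K$ and

$$\|b-Ax_N\|\lesssim(t+N\varepsilon)\|A\|X,\qquad \|x-x_N\|_A\lesssim(t+N\varepsilon)\sqrt{\kappa_A}\,\|A\|^{1/2}X .$$

**(b)** Suppose that

$$\bar\Delta:=\ell\,(\eta\sqrt\kappa+\varepsilon\kappa_*)\le c/10.\tag{7}$$

Then (a) applies, $X\lesssim Z$, and

$$
\begin{aligned}
\|b-Ax_N\|&\lesssim(t+\varepsilon\ell+uN)\,\|A\|Z,\\
\|x-x_N\|_A&\lesssim\big((t+\varepsilon\ell)\sqrt{\kappa_A}+uN\big)\,\|A\|^{1/2}Z,\\
\|x-x_N\|&\lesssim\big((t+\varepsilon\ell)\kappa_A+uN\big)\,Z,\\
\|M^{-1}\|^{1/2}\|x-x_N\|_M&\lesssim(t+\varepsilon\ell)\,\kappa_*Z .
\end{aligned}
$$

**Corollary 3 (backward stability).** Take $t=u$ and $x_0=0$, and assume (7). Then $\ell\le2\log(1/u)$. Put $\zeta=C\varepsilon\ell\kappa_*\le1/2$, and restart PCG from its own output

$$m=\left\lceil\frac{\log\kappa_M}{2\log(1/\zeta)}\right\rceil$$

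times. Each run takes at most $K$ steps, and the final output $\hat x$ satisfies

$$\frac{\|b-A\hat x\|}{\|A\|\|\hat x\|}\lesssim(\varepsilon+u\sqrt\kappa)\log(1/u).$$

For unpreconditioned CG we have $m=0$, and (7) just says that $\varepsilon\kappa\log(1/u)$ is small.

**Theorem 4 (sharpness).** The error model admits the following runs.

**(a)** For any $\eta>0$, there is a run with $A=M=I_2$, and with errors only in the preconditioner, in which $\|b-Ax_j\|=\|r_j\|\ge \mathrm e^{-\pi/(2\eta)}\|r_0\|$ for all $j$.

**(b)** For any $\kappa\ge1$, there is a run with $M=I_3$ and $\kappa_A=\kappa$, and with errors only in the products $Ap_j$, in which $\|r_j\|\ge \mathrm e^{-\pi/(2\varepsilon\kappa)}\|r_0\|$ for all $j$ and $\|r_j\|\to\infty$.

These results improve on (4)–(5) in four ways.

- The hypothesis and the number of iterations are known in advance. The updated residual may be driven far below $u\|r_0\|$.
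- The factor $(k^\star)^2\sqrt{\kappa_M}$ becomes $N\le K$. Theorem 2(b) and Corollary 3 also eliminate the unknown $X$.
- For $M=I$ and a run of $\sqrt\kappa\,\ell$ steps, (4) requires $\varepsilon\kappa^{3/2}\ell$ to be small. We require this only of $\varepsilon\kappa\ell$. That is optimal: if $t\le1/(\mathrm e\kappa)$ and $\varepsilon\kappa\ell>\pi$, the run in Theorem 4(b) never stops.
- For Cholesky factors applied in low precision, the factor $\kappa_M^{3/2}$ or $\kappa_M$ in [2, Corollary 1] becomes $\kappa_M^{1/2}$ (Section 8).

Section 8 also improves (5) under hypothesis (4) itself, which matters when convergence is much faster than the Chebyshev bound.

Theorem 4 concerns the error model, not a particular rounding rule. We do not know whether the factor $\sqrt\kappa$ multiplying $\eta$ in (7) is necessary. Unlike [7], our rate does not exploit clustering of eigenvalues.

## 2. Two exact maps and their invariants

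A *state* is a triple $(r,w,s)$ with $r,w\in\mathbb R^n$ and $s=\pm1$. For a state, put

$$\rho=\|r\|_{M^{-1}}^2,\quad E=\|r\|_{A^{-1}}^2,\quad \sigma=\|w\|_A^2,\quad W=\|w\|_M^2,\quad \omega=2r^Tw-s .$$

Let $w_j=p_j/\gamma_j$ and $w_{-1}=0$. The *computed states* are

$$(r_0,w_{-1},-1),\ (r_0,w_0,+1),\ (r_1,w_0,-1),\ (r_1,w_1,+1),\ \dots$$

The quantities $\rho_j,E_j$ refer to $r_j$, and $\sigma_j,W_j$ refer to $w_j$. In exact arithmetic, (1) alternates two half steps:

$$
\begin{aligned}
\text{$w$-step:}\quad&(r,w,-1)\mapsto(r,\ w+M^{-1}r/\rho,\ +1),\\
\text{$r$-step:}\quad&(r,w,+1)\mapsto(r-Aw/\sigma,\ w,\ -1).
\end{aligned}
$$

We shall apply these maps to computed states. A prime marks the exact image.

The substitution $r\to M^{-1/2}r$, $w\to M^{1/2}w$, $A\to M^{-1/2}AM^{-1/2}$, $M\to I$ preserves both maps and all five scalars. **In Sections 2, 4 and 5 we use these coordinates.** There $M=I$ and the spectrum of $A$ lies in $[\lambda,\Lambda]$.

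For real $z\notin[\lambda,\Lambda]$, let $R=(A-zI)^{-1}$ and

$$P=r^TRr,\qquad S=w^TARw,\qquad \nu=r^TARw-\frac s2=\frac\omega2+z\,r^TRw,\qquad Q_z=\nu^2-zPS .$$

Also let $G=EW-\omega\,r^TA^{-1}w$. The initial state has $\omega=1$, $Q_z=1/4$ and $G=0$.

The quantity $\omega-1$ measures the loss of local orthogonality studied in [16] and [2]. The form of $Q_z$ is reminiscent of the resolvent integrals of the discrete Neumann system [11].

**Lemma 5.** For any state on which the half step is defined,

$$
\begin{aligned}
\text{$w$-step:}\quad&\nu'=\nu+zP/\rho,&& S'=S+(\nu+\nu')/\rho,&& W'=W+\omega/\rho;\\
\text{$r$-step:}\quad&\nu'=\nu-zS/\sigma,&& P'=P-(\nu+\nu')/\sigma,&& E'=E-\omega/\sigma .
\end{aligned}
$$

Both half steps conserve $\omega$, $Q_z$ and $G$.

*Proof.* We use $AR=I+zR$. In the $w$-step,

$$\nu'-\nu=r^TARr/\rho-1=zP/\rho,\qquad S'-S=(w'-w)^TAR(w'+w)=(\nu+\nu')/\rho .$$

Hence $\nu'^2-\nu^2=zP(S'-S)$. In the $r$-step,

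$$\nu'-\nu=1-w^TA^2Rw/\sigma=-zS/\sigma,\qquad P'-P=(r'-r)^TR(r'+r)=-(\nu+\nu')/\sigma .$$

Hence $\nu'^2-\nu^2=zS(P'-P)$. So $Q_z$ is conserved. At $z=0$ we have $(P,S,\nu)=(E,W,\omega/2)$ and $dQ_z/dz=-G$, which gives the remaining claims. ∎

**Lemma 6.** Suppose $z>0$, $\omega>0$ and $Q_z>0$. Put $y=\sqrt{zPS}$.

1. If $z<\lambda$, then $\nu\ge y$ and $(1-\sqrt{z/\lambda})\,y\le\omega/2$.
2. If $z>\Lambda$, then $-s\nu\ge y$ and $(1-\sqrt{\Lambda/z})\,y\le1/2$.

*Proof.* The matrix $R$ is definite, so $PS\ge0$. Since $Q_z>0$, we have $|\nu|>y$.

In case 1, Cauchy–Schwarz gives $|\nu-\omega/2|=z|r^TRw|\le\sqrt{z/\lambda}\,y$. Thus $\nu>-y$, and therefore $y<\nu\le\omega/2+\sqrt{z/\lambda}\,y$.

In case 2, $|-s\nu-1/2|=|r^TARw|\le\sqrt{\Lambda/z}\,y$, and the same argument applies to $-s\nu$. ∎

Call a state *good* if $|\omega-1|\le1/2$, $Q_{\lambda/4}>0$ and $Q_{4\Lambda}>0$. The exact image of a good state is good.

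For $z=\lambda/4$ we have $PS\ge EW$. For $z=4\Lambda$ we have $PS\ge\rho\sigma/z^2$. So Lemma 6 shows that every good state satisfies

$$\lambda EW\le9,\qquad \rho\sigma\le4\Lambda.\tag{8}$$

If moreover $s=+1$, then $r^Tw\ge3/4$, and Cauchy–Schwarz gives

$$\sigma E\ge1/2,\qquad\rho W\ge1/2.\tag{9}$$

## 3. Local rounding errors

This section uses the original coordinates. Put

$$a_j=\frac1{\sigma_jE_j},\qquad \delta_j=\delta+\varepsilon\min(\kappa_A,\kappa_*a_j).$$

The hypothesis of Theorem 1 implies $\delta_j\le\delta+\varepsilon\kappa_A\le\Delta\le c$.

**Lemma 7.** Assume $\delta+\varepsilon\kappa_A\le c$.

**(a)** If $(r_j,w_{j-1},-1)$ is good and $r_j\ne0$, then $\gamma_j=(1+O(\delta))\rho_j>0$. Moreover $w_j=w'+g_j$, where $w'=w_{j-1}+M^{-1}r_j/\rho_j$ and

$$|r_j^Tg_j|\lesssim\delta,\qquad\|g_j\|_M\lesssim\delta\|w'\|_M,\qquad\|g_j\|_A\lesssim\delta\sqrt{\Lambda/\rho_j}.$$

**(b)** If $(r_j,w_j,+1)$ is good, then $\mathrm{fl}(p_j^Tv_j)>0$ and

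$$\alpha_jp_j=(1+\tau_j)\frac{w_j}{\sigma_j},\qquad r_{j+1}=r_j-\alpha_jAp_j+h_j,\tag{10}$$

where $|\tau_j|\lesssim\varepsilon\kappa_A$ and $\|h_j\|\lesssim\varepsilon\|A\|\|\alpha_jp_j\|+u\|r_j\|$. The deviation from the exact $r$-step, $f_j=h_j-\tau_jAw_j/\sigma_j$, satisfies

$$|w_j^Tf_j|\lesssim\delta_j,\qquad\|f_j\|_{A^{-1}}\lesssim\delta_j\sqrt{E_j},\qquad\|f_j\|_{M^{-1}}\lesssim\delta_j\sqrt{\Lambda/\sigma_j}.$$

*Proof.* We use (3) and two further facts. First, $\|y\|\le\beta\|y'\|$ implies $\|y\|_H\le\beta\sqrt{\kappa(H)}\|y'\|_H$. Second, by (8), a good state has

$$\|r\|\|w\|\le(\|A\|\|M^{-1}\|EW)^{1/2}\le3\sqrt{\kappa_*}.$$

(a) We have $|r_j^Tq_j-\rho_j|\le\eta\rho_j$ and $\|r_j\|\|q_j\|\le(1+\eta)\sqrt{\kappa_M}\,\rho_j$. This gives the claim on $\gamma_j$. Dividing the update of $p_j$ by $\gamma_j$ yields

$$w_j=w_{j-1}+q_j/\gamma_j+y_1+y_2,\qquad\|y_1\|\le u\|q_j\|/\gamma_j,\qquad\|y_2\|\lesssim u\|w_{j-1}\|.$$

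So $g_j=y_0+y_2$, where $y_0=q_j/\gamma_j-M^{-1}r_j/\rho_j+y_1$ has $\|y_0\|_M\lesssim\delta/\sqrt{\rho_j}$. Since $\|w'\|_M^2=W_{j-1}+\omega/\rho_j$, the vector $y_0$ obeys all three bounds. So does $y_2$, because

$$|r_j^Ty_2|\lesssim u\sqrt{\kappa_*},\qquad\|y_2\|_M\lesssim u\sqrt{\kappa_MW_{j-1}},\qquad\|y_2\|_A\lesssim u\sqrt{\kappa_A\sigma_{j-1}},$$

and $\sigma_{j-1}\le4\Lambda/\rho_j$.

(b) Let $\chi=\|A\|\|w_j\|^2/\sigma_j\in[1,\kappa_A]$. By (8), $\chi\le9\kappa_*a_j$. By (9), $a_j\le2$. Therefore

$$\varepsilon\chi+\varepsilon\kappa_Aa_j\lesssim\delta_j.\tag{11}$$

By (2), $\mathrm{fl}(p_j^Tv_j)=(1+O(\varepsilon\chi))\gamma_j^2\sigma_j>0$. This gives (10) with $|\tau_j|\lesssim\varepsilon\chi$ and $h_j=h^{(1)}+h^{(2)}$, where

$$\|h^{(1)}\|\lesssim\varepsilon\|A\|\|w_j\|/\sigma_j=\varepsilon\sqrt{\|A\|\chi/\sigma_j},\qquad\|h^{(2)}\|\le u\|r_j\|.$$

Up to absolute constants, the three parts of $f_j$ obey the following bounds.

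| part $f$ | $\lvert w_j^Tf\rvert$ | $\lVert f\rVert_{A^{-1}}/\sqrt{E_j}$ | $\lVert f\rVert_{M^{-1}}\sqrt{\sigma_j/\Lambda}$ |
|---|---|---|---|
| $\tau_jAw_j/\sigma_j$ | $\varepsilon\chi$ | $\varepsilon\chi\sqrt{a_j}$ | $\varepsilon\chi$ |
| $h^{(1)}$ | $\varepsilon\chi$ | $\varepsilon\sqrt{\chi\kappa_Aa_j}$ | $\varepsilon\sqrt{\chi\kappa_*/\kappa}$ |
| $h^{(2)}$ | $u\sqrt{\kappa_*}$ | $u\sqrt{\kappa_A}$ | $u\sqrt{\kappa_M}$ |

The last entry uses $\rho_j\sigma_j\le4\Lambda$. Every entry is $O(\delta_j)$, by (11) and the arithmetic–geometric mean inequality. ∎

## 4. The computed states stay good

For $0<\theta\le3/4$, put $z_-=(1-\theta)\lambda$ and $z_+=\Lambda/(1-\theta)$. Then

$$A^{-1}\preceq R\preceq\theta^{-1}A^{-1}\quad(z=z_-),\qquad z^{-1}I\preceq-R\preceq(\theta z)^{-1}I\quad(z=z_+).\tag{12}$$

Write $|R|$ for whichever of $\pm R$ is positive definite.

**Lemma 8.** In the setting of Lemma 7, the computed $r$-step changes $\omega$ by $O(\delta_j)$ and $Q_{z_\pm}$ by $O(\delta_j/\theta^2)$. The same holds for the computed $w$-step, with $\delta$ in place of $\delta_j$.

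*Proof.* By Lemma 5 it suffices to compare the new computed state with the exact image, which is good. Their values of $\omega$ differ by $2w_j^Tf_j$ or $2r_j^Tg_j$, and Lemma 7 bounds these.

Write $Q_z=\nu^2-y^2$ with $y=\sqrt z\,\|r\|_{|R|}\|w\|_{A|R|}$. For arbitrary vectors $r$ and $w$, (12) gives

$$
\begin{aligned}
z|r^TRw|\le y&\le\theta^{-1}\sqrt\lambda\,\|r\|_{A^{-1}}\|w\| &&(z=z_-),\\
|r^TARw|\le y&\le\theta^{-1}\Lambda^{-1/2}\|r\|\|w\|_A &&(z=z_+).
\end{aligned}
$$

By (8), both $\nu$ and $y$ are $O(1/\theta)$ at the exact image. Now apply the same inequalities to the pair $(f_j,w_j)$ or $(r_j,g_j)$. By Lemma 7, (8) and the triangle inequality, $\nu$ and $y$ change by $O(\delta_j/\theta)$ in the $r$-step and by $O(\delta/\theta)$ in the $w$-step. The claim follows. ∎

**Proposition 9.** Let $\Delta=\Delta(k,\ell)\le c$, and suppose that each $r_j$ with $j<k$ satisfies (6) when it is computed. Then steps $0,\dots,k-1$ have positive divisors, and all computed states up to $(r_k,w_{k-1},-1)$ are good, with $\omega=1+O(\Delta)$. Moreover,

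$$\sum_{j<k}\delta_j\le12\Delta,\qquad\sum_{j<k}a_j\lesssim\ell,\qquad E_j\le2E_i\ \ (i\le j\le k),\qquad\sum_{j=i}^{k-1}\frac1{\sigma_j}\lesssim E_i.\tag{13}$$

*Proof.* Suppose all computed states up to $(r_j,w_j,+1)$ are good, where $j<k$. For $i\le j$, Lemmas 5 and 7 give

$$E_{i+1}\le(1-a_i/2+C\delta_i)E_i\le\exp(-a_i/2+C\delta_i)E_i.\tag{14}$$

Let $\Sigma=\sum_{i\le j}\delta_i$. Multiply (14) over $i<j$, and use (6) and $a_j\le2$. This gives

$$\sum_{i\le j}a_i\le6\ell+C\Sigma.\tag{15}$$

If $k\kappa_A\le\ell\kappa_*$, then $\Sigma\le\Delta$ directly. Otherwise,

$$\Sigma\le k\delta+\varepsilon\kappa_*(6\ell+C\Sigma)\le6\Delta+C\Delta\Sigma .$$

In both cases $\Sigma\le12\Delta$.

Now induct over half steps, starting from the good initial state. Suppose all states so far are good. The next half step is well defined by Lemma 7. By the bound on $\Sigma$, the error parameters of all half steps up to and including it sum to $O(\Delta)$. Lemma 8 with $\theta=3/4$ shows that the next state has $\omega=1+O(\Delta)$ and $Q_{\lambda/4},Q_{4\Lambda}=1/4+O(\Delta)$. So it is good when $c$ is small.

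The first three claims in (13) follow from the bound on $\Sigma$, (15) and (14). For the last, sum the inequality $1/(2\sigma_j)\le E_j-E_{j+1}+C\delta_jE_j$. ∎

Inequality (15) explains why the condition involves $\varepsilon\kappa_*\ell$. A step can make an error of size $\varepsilon\kappa_*a_j$ only if it reduces $E_j$ by a fraction of order $a_j$.

## 5. Proof of Theorem 1

Proposition 9, applied with $k$ or any smaller integer, gives the claim on the divisors. Now assume (6) for all $j<k$.

**A tridiagonal model.** Let $B$ be the upper bidiagonal matrix, with indices $0,\dots,k-1$, defined by

$$B_{jj}=\sqrt{\sigma_j\rho_j},\qquad B_{j,j+1}=-\sqrt{\sigma_j\rho_{j+1}}.$$

Its inverse is upper triangular, with $(B^{-1})_{ij}=(\rho_i\sigma_j)^{-1/2}$ for $i\le j$. Put $T=B^TB$.

With coordinate vectors $\mathbf e_j$, let $\tilde r_j=\sqrt{\rho_j}\,\mathbf e_j$ and $\tilde w_j=\sum_{i\le j}\tilde r_i/\rho_i$. Then $B\tilde w_j=\sqrt{\sigma_j}\,\mathbf e_j$. Hence $\tilde w_j^TT\tilde w_j=\sigma_j$, and $\tilde r_{j+1}=\tilde r_j-T\tilde w_j/\sigma_j$ for $j<k-1$. So the $\tilde r_j$ are the residuals of *exact* CG for $T$.

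The classical bound [4, Theorem 6.29] states that

$$\|\tilde r_j\|_{T^{-1}}\le2\left(\frac{\sqrt{\kappa(T)}-1}{\sqrt{\kappa(T)}+1}\right)^j\|\tilde r_0\|_{T^{-1}}.$$

Passing to 2-norms costs a factor $\sqrt{\kappa(T)}$, and $\|\tilde r_j\|^2=\rho_j$. It therefore suffices to prove $\kappa(T)\le(1+C\sqrt\Delta)\kappa$.

We use the Schur test. If a matrix $H$ has nonnegative entries, and positive vectors $\mathbf y,\mathbf y'$ satisfy $H\mathbf y\le\mu\mathbf y'$ and $H^T\mathbf y'\le\mu\mathbf y$, then $\|H\|\le\mu$.

Take $\theta=C_1\sqrt\Delta$, where $C_1$ is a large absolute constant and $c$ is small enough that $\theta\le3/4$. By Lemma 8 and (13), $Q_{z_\pm}\ge1/4-C\Delta/\theta^2>0$ at all computed states and their exact images. So Lemma 6 applies to all of them. For $z=z_\pm$, put

$$U_j=\|r_j\|_{|R|},\qquad V_j=\|w_j\|_{A|R|},\qquad\phi_j=C\delta_j/\sqrt\theta .$$

Then $V_{-1}=0$ and $\sum_j\phi_j\lesssim\sqrt\Delta$. Our test vectors are $(U_j/\sqrt{\rho_j})_{j<k}$ and $(V_j/\sqrt{\sigma_j})_{j<k}$.

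**The smallest eigenvalue.** Let $z=z_-$. For the exact half steps, Lemma 5 and Lemma 6(1) give

$$V'^2-V_{j-1}^2\ge\frac{\sqrt z\,U_j(V_{j-1}+V')}{\rho_j},\qquad U_j^2-U'^2\ge\frac{\sqrt z\,V_j(U_j+U')}{\sigma_j}.$$

By Lemma 7 and (12), $|V_j-V'|\le\phi_jV'$ and $|U_{j+1}-U'|\le\phi_jU_j$. Cancelling the positive common factors, we obtain

$$V_j\ge(1-\phi_j)\Big(V_{j-1}+\frac{\sqrt z\,U_j}{\rho_j}\Big),\qquad U_{j+1}\le(1+\phi_j)U_j-\frac{\sqrt z\,V_j}{\sigma_j}.$$

Iterating these inequalities gives, with $\mu=(1+C\sqrt\Delta)/\sqrt{z_-}$,

$$\sum_{i\le j}\frac{U_i}{\rho_i}\le\mu V_j,\qquad\sum_{j=i}^{k-1}\frac{V_j}{\sigma_j}\le\mu U_i .$$

These are the Schur conditions for $B^{-1}$. Hence $\|B^{-1}\|\le\mu$.

**The largest eigenvalue.** Let $z=z_+$. The exact $w$-step has $\nu-\nu'=zU_j^2/\rho_j$, and the exact $r$-step has $\nu'-\nu=zV_j^2/\sigma_j$. Lemma 6(2) therefore gives

$$V_{j-1}+V'\le\sqrt z\,U_j/\rho_j,\qquad U_j+U'\le\sqrt z\,V_j/\sigma_j .$$

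By Lemma 7 and (12),

$$|V_j-V'|\le\frac{\phi_j}{\sqrt{\rho_j}}\le\phi_j\frac{\sqrt z\,U_j}{\rho_j},\qquad|U_{j+1}-U'|\le\frac{\phi_j}{\sqrt{\sigma_j}}\le\phi_j\frac{\sqrt z\,V_j}{\sigma_j}.$$

Consequently,

$$V_{j-1}+V_j\le(1+\phi_j)\frac{\sqrt z\,U_j}{\rho_j},\qquad U_j+U_{j+1}\le(1+\phi_j)\frac{\sqrt z\,V_j}{\sigma_j}.$$

These imply the Schur conditions for the entrywise absolute value of $B$. Hence $\|B\|\le(1+C\sqrt\Delta)\sqrt{z_+}$.

Combining the two bounds, $\kappa(T)=\|B\|^2\|B^{-1}\|^2\le(1+C\sqrt\Delta)\kappa$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

We return to the original coordinates.

### Proof of Theorem 2(a)

If $\|r_j\|>t\|r_0\|$, then $E_j>t^2E_0/\kappa_A$, so (6) holds. Suppose this happens for all $j\le K$. Apply Theorem 1 with $k=K+1$. For small $c$ we have $2\sqrt{\kappa'}\le\mathrm e\sqrt\kappa$, and so

$$\frac{\|r_K\|}{\|r_0\|}\le2\sqrt{\kappa'\kappa_M}\,\mathrm e^{-2K/\sqrt{\kappa'}}\le \mathrm e\kappa_*\mathrm e^{-\ell}=t .$$

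This is a contradiction. Thus $1\le N\le K$, and Proposition 9 applies with $k=N$.

The rest is Greenbaum's residual gap argument [8]. Write $r_0=b-Ax_0+h_{-1}$ and $x_{j+1}=x_j+\alpha_jp_j+\xi_j$, where

$$\|h_{-1}\|\lesssim\varepsilon\|A\|(\|x\|+\|x_0\|),\qquad\|\xi_j\|\lesssim u(\|x_j\|+\|\alpha_jp_j\|).$$

By (10) and induction,

$$x-x_j=A^{-1}\Big(r_j-\sum_{i=-1}^{j-1}h_i\Big)-\sum_{i=0}^{j-1}\xi_i.\tag{16}$$

Let $\Theta=\max_{j\le N}\|b-Ax_j-r_j\|$. The update of $x_j$ gives $\|\alpha_jp_j\|\lesssim X$. Hence $\|\xi_j\|\lesssim uX$ and $\|h_j\|\lesssim\varepsilon\|A\|X+u\Theta$. By (16),

$$\Theta\lesssim N\varepsilon\|A\|X+Nu\Theta .$$

Since $Nu\le c$, the last term can be absorbed. Adding $\|r_N\|\lesssim t\|A\|X$ gives the residual bound. The forward bound follows from $\|x-x_N\|_A\le\|A^{-1}\|^{1/2}\|b-Ax_N\|$. ∎

### Proof of Theorem 2(b)

Since $K+1\le3\sqrt\kappa\,\ell$, (3) gives $\Delta(K+1,\ell)\le10\bar\Delta$. So (a) applies.

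Rescale $M$, and with it $q_j,\gamma_j,p_j,v_j,\alpha_j$, so that $\|M^{-1}\|=1$. This preserves the error model and leaves $x_j,r_j,w_j$ and $Z$ unchanged. Now

$$\|y\|\le\|y\|_M\le\sqrt{\kappa_M}\|y\|,\qquad\Lambda\le\|A\|,\qquad\|A^{-1}y\|_M\le\kappa_*\|y\|/\|A\|.\tag{17}$$

Put

$$d_j=A^{-1}r_j,\qquad D=\max_{j\le N}\|d_j\|_M,\qquad Y=\max_{j<N}E_j\sqrt{W_j}.$$

In exact arithmetic $\|d_j\|_M$ decreases [9]. Steps 1–3 prove a stable version of this fact. Unmarked sums run over $0\le j<N$.

**Step 1: total size of the errors.** By (13),

$$\sum\frac{\sqrt{W_j}}{\sigma_j}=\sum a_jE_j\sqrt{W_j}\lesssim\ell Y.\tag{18}$$

Let $\tilde a_j=1/(\rho_jW_j)$, which is at most $2$ by (9). Lemmas 5 and 7 give

$$W_{j-1}\le(1+C\delta-\tilde a_j/2)W_j .$$

By (9), $W_0\ge1/(2\rho_0)\ge1/(2\Lambda E_0)$. By (8) and (6), $W_{N-1}\le9\mathrm e^{2\ell}/(\lambda E_0)$. Taking logarithms and summing, we get $\sum\tilde a_j\lesssim\ell+\log\kappa\lesssim\ell$.

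By (8), $a_j\tilde a_j\ge E_j/(4\Lambda Y^2)$. Hence $\sqrt{E_j}\le\sqrt\Lambda\,Y(a_j+\tilde a_j)$. Since $\|r_j\|\le\sqrt{\|A\|E_j}$, it follows that $\sum\|r_j\|\lesssim\ell\|A\|Y$. Together with Lemma 7(b), (17) and (18), this gives

$$\sum\|h_j\|\lesssim\varepsilon\ell\|A\|Y,\qquad\sum\|A^{-1}f_j\|_M\lesssim\varepsilon\ell\kappa_*Y\le\bar\Delta Y.\tag{19}$$

**Step 2: $Y\le2D$.** In the original coordinates,

$$G=EW-\omega\langle d,w\rangle_M,\qquad\text{where } d=A^{-1}r\ \text{ and }\ \langle d,w\rangle_M=d^TMw .$$

Let $\Gamma_j$ be the sum of the absolute changes of $G$ in the two computed half steps of step $j$. By Lemma 7, each of the two new computed states differs from the corresponding exact image as follows:

- $EW$ differs by $O(\delta_jE_jW_j)$;
- $\omega$ differs by $O(\delta_j)$;
- $\langle d,w\rangle_M$ differs by $O\big((\delta D+\|A^{-1}f_j\|_M)\sqrt{W_j}\big)$.

At both computed states, $|\langle d,w\rangle_M|\le D\sqrt{W_j}$. Exact half steps conserve $G$, so

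$$E_j\Gamma_j\lesssim\delta_jY(Y+D)+Y\|A^{-1}f_j\|_M .$$

By (13) and (19), $\sum E_j\Gamma_j\lesssim\bar\Delta Y(Y+D)$.

Let $G_j$ be the value of $G$ at $(r_j,w_j,+1)$. Then $|G_j|\le\sum_{i\le j}\Gamma_i$. The last two estimates in (13) now give

$$\max_jE_j|G_j|+\sum\frac{|G_j|}{\sigma_j}\lesssim\sum E_j\Gamma_j\lesssim\bar\Delta Y(Y+D).\tag{20}$$

Since $E_j^2W_j=\omega E_j\langle d_j,w_j\rangle_M+E_jG_j$, we obtain

$$Y^2\le\tfrac32DY+C\bar\Delta Y(Y+D).$$

For small $c$ this yields $Y\le2D$.

**Step 3: $D\le2\|d_0\|_M$.** The exact $r$-step gives $d'=d_j-w_j/\sigma_j$, so

$$\|d'\|_M^2=\|d_j\|_M^2-\frac{\langle d_j,w_j\rangle_M+\langle d',w_j\rangle_M}{\sigma_j}.$$

Both states have $G=G_j$, $EW\ge0$ and $\omega\ge1/2$. So both inner products are at least $-2|G_j|$. Since $d_{j+1}=d'+A^{-1}f_j$,

$$\|d_{j+1}\|_M^2\le\|d_j\|_M^2+\frac{4|G_j|}{\sigma_j}+2D\|A^{-1}f_j\|_M .$$

Sum this, and use (19), (20) and $Y\le2D$. We get $D^2\le\|d_0\|_M^2+C\bar\Delta D^2$, which proves the claim.

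**Step 4: conclusion.** We have $\|x_0\|\le Z$ and $d_0=x-x_0+A^{-1}h_{-1}$. By (17), $\|d_0\|_M\lesssim Z$. Hence $D\lesssim Z$ and $Y\lesssim Z$. By (18) and (19),

$$\sum_{i=-1}^{N-1}\|h_i\|\lesssim\varepsilon\ell\|A\|Z,\qquad\sum\|\xi_j\|\lesssim uNX+u\ell Z .$$

Now (16) gives $X\lesssim Z+\varepsilon\ell\kappa_AZ+uNX$, and therefore $X\lesssim Z$. Thus

$$x-x_N=A^{-1}y-\xi,\qquad\|y\|\lesssim(t+\varepsilon\ell)\|A\|Z,\qquad\|\xi\|\lesssim u(N+\ell)Z .$$

The first three bounds of the theorem follow directly. The fourth follows from (17) and $(N+\ell)\sqrt{\kappa_M}\lesssim\ell\kappa_*$. ∎

### Proof of Corollary 3

By (7), $\mathrm e\kappa_*\le1/u$, so $\ell\le2\log(1/u)$.

Let $Z_i$ be the value of $Z$ for the run that follows $i$ restarts. Then $Z_0\le2\sqrt{\kappa_M}\|x\|$. The fourth bound of Theorem 2(b) gives $Z_{i+1}\le\|x\|+\zeta Z_i$. Hence

$$Z_m\le2\|x\|+\zeta^mZ_0\le4\|x\| .$$

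For the last run, the first bound gives $\|b-A\hat x\|\lesssim(\varepsilon+u\sqrt\kappa)\,\ell\,\|A\|\|x\|$. The third gives $\|x-\hat x\|\le C\bar\Delta\|x\|\le\|x\|/2$, so $\|x\|\le2\|\hat x\|$. ∎

## 7. Proof of Theorem 4

The mechanism resembles the jamming of the Fletcher–Reeves method described by Powell [14]. Identify $\mathbb R^2$ with $\mathbb C$, so that $y/\|y\|^2=1/\bar y$. For $\mu>0$, Euler's product formula gives

$$\Pi_j(\mu):=\prod_{l=1}^j\frac{l^2\mu^2}{1+l^2\mu^2}\ge\frac{\pi/\mu}{\sinh(\pi/\mu)}\ge\mathrm e^{-\pi/\mu}.$$

**(a)** Take $q_j=(1+\mathrm i\eta)r_j$, which (2) allows, and let all other operations be exact. Then $\gamma_j=|r_j|^2$ and

$$w_j=w_{j-1}+\frac{1+\mathrm i\eta}{\bar r_j},\qquad r_{j+1}=r_j-\frac1{\bar w_j}.$$

By induction, $\bar r_jw_j=1+\mathrm i(j+1)\eta$ and $\bar r_{j+1}w_j=\mathrm i(j+1)\eta$. Taking quotients gives $|r_j|^2=\Pi_j(\eta)|r_0|^2$. The updates are exact, so $r_j=b-Ax_j$.

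**(b)** Take $A=\mathrm{diag}(1,1,\kappa)$, with $r_0$ in the plane of the first two coordinates. Put $\mu=\varepsilon\kappa$ and $v_j=(1+\mathrm i\mu)p_j$, so that $\|v_j-Ap_j\|=\varepsilon\|A\|\|p_j\|$. Let all other operations be exact. The run stays in the plane, and

$$w_j=w_{j-1}+\frac1{\bar r_j},\qquad r_{j+1}=r_j-\frac{1+\mathrm i\mu}{\bar w_j}.$$

By induction, $\bar r_jw_j=1+\mathrm ij\mu$ and $\bar r_{j+1}w_j=\mathrm i(j+1)\mu$. Hence $|r_j|^2=(1+j^2\mu^2)\,\Pi_j(\mu)\,|r_0|^2$. ∎

## 8. Consequences in the setting of Bake, Carson and Ma

**Their hypothesis implies ours.** In [2] the preconditioner is split as $M=M_LM_R$, and the model gives

$$\|q_j-M^{-1}r_j\|\le\beta\|M_L^{-1}r_j\|+\varepsilon_q\|M^{-1}r_j\|,\qquad\beta=\varepsilon_s(1+\varepsilon_q)\|M_R^{-1}\|.$$

Here $\varepsilon_s$ and $\varepsilon_q$ are the relative errors of the two solves. Put $H_1=M_L^{-1}M^{1/2}$ and $H_2=M^{1/2}$. Then (2) holds with $\eta=\beta\|H_1\|\|H_2\|+\varepsilon_q\sqrt{\kappa_M}$.

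The definition in [2, Lemma 1] implies

$$\epsilon_{\rm pre}\gtrsim\beta\max_{\|y\|=1}\|H_1y\|\|H_2y\|+(\varepsilon_q+\varepsilon)\sqrt{\kappa_M}.$$

The maximum is at least $\|H_1\|\|H_2\|/2$. To see this, choose leading right singular vectors of $H_1$ and $H_2$ at an angle of at most $\pi/2$, and let $y$ bisect them. Hence $\eta+\varepsilon\sqrt{\kappa_M}\lesssim\epsilon_{\rm pre}$. By (3), for $k\ge1$,

$$\Delta(k+1,\infty)\lesssim k(\varepsilon\kappa_A+\epsilon_{\rm pre})+ku\sqrt{\kappa\kappa_M}.$$

So (4), with a small enough constant, implies the hypothesis of Theorem 1.

**A better bound at their index.** Let $F(y)=\frac12y^TAy-b^Ty$. The analysis in [2] uses auxiliary iterates $\bar x_j$ that satisfy

$$\|\bar x_{k+1}-\bar x_k-\alpha_kp_k\|\lesssim u\|\alpha_kp_k\|,\qquad\|b-A\bar x_k-r_k\|\lesssim k\varepsilon\|A\|X,$$

where now $X=\max(\|x\|,\|x_0\|,\dots,\|x_{k+1}\|)$. Put $\Omega=k\varepsilon\|A\|\|M^{-1}\|^{1/2}X$. Under (4), their index $k=k^\star$ satisfies

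$$F(\bar x_k)-F(\bar x_{k+1})\lesssim\alpha_k\Omega^2.\tag{21}$$

**Proposition 10.** Suppose $k\ge1$, $\Delta(k+1,\infty)\le c$, and (21) holds. Then (5) holds for some $i\le k$, with $k^{3/2}$ in place of $(k^\star)^2$.

*Proof.* By the residual gap bound, it suffices to find $i\le k$ with $\rho_i\lesssim k\Omega^2$. We may assume that $r_0,\dots,r_k$ are nonzero, so Proposition 9 applies.

Let $y=\sigma_k(\bar x_{k+1}-\bar x_k)$. Then $\|y-(1+\tau_k)w_k\|\lesssim u\|w_k\|$. Hence $r_k^Ty=1+O(\Delta)$ and $\|y\|_A^2=(1+O(\Delta))\sigma_k$. It follows that

$$\sigma_k\big(F(\bar x_k)-F(\bar x_{k+1})\big)=(b-A\bar x_k)^Ty-\frac{\|y\|_A^2}{2\sigma_k}\ge\frac14-C\Omega\sqrt{W_k}.$$

Also $\sigma_k\alpha_k=(1+\tau_k)/\gamma_k\lesssim W_k$, by (9). So (21) gives $1\lesssim\Omega\sqrt{W_k}+\Omega^2W_k$, that is, $W_k\gtrsim\Omega^{-2}$.

Finally, Lemmas 5 and 7 give $W_j\le(1+C\delta)\big(W_{j-1}+3/(2\rho_j)\big)$. Hence $W_k\lesssim\sum_{i\le k}1/\rho_i$, and some $i\le k$ has $\rho_i\lesssim k\Omega^2$. ∎

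**Low precision Cholesky factors.** Let $M=LL^T$, where $L$ is the stored factor. By [10, Theorem 8.5], the two triangular solves give

$$(L+\Delta L_1)(L+\Delta L_2)^Tq_j=r_j,\qquad\|\Delta L_i\|\le\varepsilon_p\|L\|.$$

Here $\varepsilon_p$ is the backward error of a solve in the low precision $u_p$, written $O(nu_p)$ in [2]. Rounding a right-hand side is a row scaling and is absorbed in $\Delta L_i$.

With $F_i=L^{-1}\Delta L_i$, the equation becomes

$$(I+F_1)(I+F_2)^TL^Tq_j=L^{-1}r_j,\qquad\|F_i\|\le\varepsilon_p\sqrt{\kappa_M}.$$

We have $\|q_j-M^{-1}r_j\|_M=\|L^Tq_j-L^{-1}r_j\|$ and $\|r_j\|_{M^{-1}}=\|L^{-1}r_j\|$. So if $\varepsilon_p\sqrt{\kappa_M}\le1/2$, then (2) holds with $\eta\lesssim\varepsilon_p\sqrt{\kappa_M}$. For left, right and split preconditioning alike, the only requirement on the low precision is that $\varepsilon_p\sqrt{\kappa_M\kappa}\,\ell$ be small.

## References

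1. N. Amsel et al., *Linear systems and eigenvalue problems: open questions from a Simons workshop*, arXiv:2602.05394.
2. T. Bake, E. Carson and Y. Ma, *Forward and backward error bounds for a mixed precision preconditioned conjugate gradient algorithm*, arXiv:2510.11379.
3. J. A. M. Bollen, *Numerical stability of descent methods for solving linear equations*, Numer. Math. 43 (1984).
4. Y. Saad, *Iterative Methods for Sparse Linear Systems*, 2nd ed., SIAM, 2003.
5. T. Chen, *A simple stability analysis of the Lanczos algorithm in finite precision arithmetic*, arXiv:2608.21268.
6. E. N. Epperly, A. Greenbaum and Y. Nakatsukasa, *Stable algorithms for general linear systems by preconditioning the normal equations*, arXiv:2502.17767.
7. A. Greenbaum, *Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences*, Linear Algebra Appl. 113 (1989).
8. A. Greenbaum, *Estimating the attainable accuracy of recursively computed residual methods*, SIAM J. Matrix Anal. Appl. 18 (1997).
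9. M. R. Hestenes and E. Stiefel, *Methods of conjugate gradients for solving linear systems*, J. Res. Nat. Bur. Standards 49 (1952).
10. N. J. Higham, *Accuracy and Stability of Numerical Algorithms*, 2nd ed., SIAM, 2002.
11. J. Moser and A. P. Veselov, *Discrete versions of some classical integrable systems and factorization of matrix polynomials*, Comm. Math. Phys. 139 (1991).
12. C. Musco, C. Musco and A. Sidford, *Stability of the Lanczos method for matrix function approximation*, SODA 2018; arXiv:1708.07788.
13. C. C. Paige, *Accuracy and effectiveness of the Lanczos algorithm for the symmetric eigenproblem*, Linear Algebra Appl. 34 (1980).
14. M. J. D. Powell, *Restart procedures for the conjugate gradient method*, Math. Programming 12 (1977).
15. M. Sinha, *Finite-precision symmetric Krylov methods: exact rounding examples, block Paige identities, and a variable-block Lanczos model*, arXiv:2609.08066.
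16. Z. Strakoš and P. Tichý, *Error estimation in preconditioned conjugate gradients*, BIT 45 (2005).
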